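\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[Thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\bR}{\mathbf{k}}
\newcommand{\wt}{\mathrm{wt}}
\newcommand{\rlQ}{\mathsf{Q}}
\newcommand{\sd}{\mathsf{d}}
\newcommand{\sa}{\mathsf{a}}
\newcommand{\sL}{\mathsf{L}}
\newcommand{\sR}{\mathsf{R}}
\newcommand{\ST}{\mathsf{ST}}
\newcommand{\df}{\mathsf{def}}
\newcommand{\fqH}{R^{\Lambda_0}}
\newcommand{\ZZ}{\mathcal{Z}(\Lambda_0)}
\newcommand{\qE}{\mathfrak{E}}
\newcommand{\qF}{\mathfrak{F}}
\newcommand{\qm}{\mathfrak{m}}
\newcommand{\hst}{\varpi}

\begin{document}

\title[An elementary proof of the graded dimension formulas]
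{An elementary proof of the Young wall dimension formulas for finite quiver
Hecke algebras of type $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Oh and Park expressed the graded dimension of a finite quiver Hecke algebra of
type $A^{(2)}_{2\ell}$ or $D^{(2)}_{\ell+1}$ as a sum over pairs of standard
tableaux of proper Young walls. We give a short proof whose only outside input
is the basis theorem for quiver Hecke algebras. The two sides of the formula
satisfy the same recursion. For the algebras this follows from a comparison of
ranks over a polynomial ring, and for the walls from a telescoping sum. The
proof needs neither the cyclotomic categorification theorem nor a quantum group
action on the Fock space.
\end{abstract}

\maketitle

\section*{Introduction}

Khovanov and Lauda \cite{KL09,KL11} and Rouquier \cite{R08} attached graded
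algebras $R(n)$, the quiver Hecke algebras, to every symmetrizable Cartan
datum. Each dominant integral weight $\Lambda$ gives finite-dimensional
quotients $R^\Lambda(\beta)$, which are called \emph{finite} quiver Hecke
algebras when $\Lambda=\Lambda_0$. In type $A^{(1)}_\ell$, Brundan and Kleshchev
\cite{BK09} computed the graded dimensions of these quotients by counting pairs
of standard tableaux. In types $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$, Ariki
and Park \cite{AP12,AP13} found the ungraded dimension of $\fqH(\beta)$. Oh and
Park \cite{OP} then found the graded dimension, in terms of standard tableaux of
Kang's proper Young walls \cite{Kang03}.

The proof in \cite{OP} has three ingredients. The categorification theorem of
Kang and Kashiwara \cite{KK11} turns a graded dimension into a matrix
coefficient of the highest weight module $V(\Lambda_0)$. The theorem of Kang and
Kwon \cite{KangKwon08} realizes this module inside a Fock space spanned by
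walls. Finally, a weak order on tableaux, studied through the generalized
quotients of \cite{BW88}, is used to compare the two Laurent polynomials
$\qE_q(T)$ and $\qF_q(T)$ attached to a tableau $T$. Later work retains the
categorification step. Kleshchev and Livesey \cite{KLi} treat cyclotomic quiver
Hecke superalgebras of type $A^{(2)}_{2\ell}$ by means of the Fock space of
Kashiwara, Miwa, Petersen and Yung \cite{KMPY96} (see also \cite{LT97}) and its
bilinear form. Hu and Shi \cite{HS} deduce from \cite{KK11} and \cite{OP} a
recursion for graded dimensions in all types, and solve it by a sum over
permutations.

The purpose of this paper is to prove the formulas of Oh and Park
(Theorem~\ref{Thm: main}) without any of the three ingredients. The only result
we quote is the monomial basis of $R(n)$. We check directly that both sides obey
the recursion of Hu and Shi, and two observations make the check short.

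The first concerns the algebras. Kang and Kashiwara present the cyclotomic
induction bimodule as the cokernel of a map $P\colon K_1\to K_0$. The hard step
is the injectivity of $P$, which they prove by building a map in the opposite
direction from modified intertwiners and computing the composite. Over a field,
this computation is unnecessary. The modules $K_1$ and $K_0$ are free of the
same finite rank over $\bR[z]$ and the cokernel is finite-dimensional, so $P$ is
injective. The recursion follows by taking graded dimensions
(Proposition~\ref{Prop: recursion}).

The second concerns the walls. The recursion requires just one commutation
relation, between the operators that add a block and their adjoints. If a wall
is recorded by the number of its columns of each height, adding a block in row
$r$ changes only two of these numbers. Different rows then commute up to a power
of $q$, and the remaining terms telescope (Proposition~\ref{Prop: commutation}).
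The polynomials $\qE_q(T)$ and $\qF_q(T)$ can be compared one block at a time
(Proposition~\ref{Prop: EF}), so no order on tableaux is needed.

Much of the framework is borrowed. The map $P$ comes from
\cite[Section~4]{KK11}. The coefficients attached to blocks come from
\cite{KMPY96,KangKwon08,OP}, and in type $A^{(2)}_{2\ell}$ the bilinear form is
that of \cite[Appendix~D]{KMPY96}. Writing Chevalley generators through creation
and annihilation operators goes back, for quantum groups, to Hayashi
\cite{Hay90}. Counting pairs of paths by a commutation relation is the method of
Stanley and Fomin \cite{Sta88,Fom94}; see \cite{Lam} for a $q$-analogue. What we
add is the rank argument, which we have not seen used for $P$, and the direct
verifications that replace the other two ingredients.

Statements in \cite{OP} are numbered as in its arXiv version. One normalization
there must be corrected for the formulas to hold; see
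Remark~\ref{Rem: first row}.

\section{Fock spaces} \label{Sec: Fock}

\subsection{Cartan data}
Let $I=\{0,1,\dots,\ell\}$ with $\ell\ge2$, and let $(a_{ij})_{i,j\in I}$ be the
Cartan matrix of type $A^{(2)}_{2\ell}$ or $D^{(2)}_{\ell+1}$. Write $\alpha_i$
for the simple roots, $h_i$ for the simple coroots, and
$\rlQ^+=\sum_i\Z_{\ge0}\alpha_i$. The invariant form satisfies
$(\alpha_i|\mu)=\sd_i\langle h_i,\mu\rangle$, where $(\sd_0,\dots,\sd_\ell)$ is
$(1,2,\dots,2,4)$ in type $A^{(2)}_{2\ell}$ and $(1,2,\dots,2,1)$ in type
$D^{(2)}_{\ell+1}$. In particular $(\alpha_i|\Lambda_0)=\delta_{i,0}$.
Explicitly, if $\varepsilon_1,\dots,\varepsilon_\ell$ are orthogonal vectors of
square length $2$, then the form on the root lattice is pulled back along
\begin{equation} \label{Eq: model}
\alpha_0\mapsto\varepsilon_1,\qquad
\alpha_k\mapsto\varepsilon_{k+1}-\varepsilon_k\ \ (0<k<\ell),\qquad
\alpha_\ell\mapsto
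\begin{cases}-2\varepsilon_\ell&\text{for }A^{(2)}_{2\ell},\\
-\varepsilon_\ell&\text{for }D^{(2)}_{\ell+1}.\end{cases}
\end{equation}
We put $q_i=q^{\sd_i}$ and $t=-q^2$.

\subsection{Proper Young walls}
Number the rows above the ground-state wall by $1,2,\dots$. All blocks in row
$r$ have the same \emph{residue} $\rho_r\in I$. The sequence
$\rho_1,\rho_2,\dots$ repeats the following period, and we define an integer $h$
alongside it:
\[
\begin{array}{lll}
A^{(2)}_{2\ell}:&(0,1,\dots,\ell-1,\ell,\ell-1,\dots,1,0),\quad&h=2\ell+1,\\[2pt]
D^{(2)}_{\ell+1}:&(0,1,\dots,\ell-1,\ell,\ell,\ell-1,\dots,1,0),\quad&h=\ell+1.
\end{array}
\]
Let $\chi_s=1$ if $s$ is a positive multiple of $h$, and $\chi_s=0$ otherwise.
For $s\ge1$ we have $\chi_s=1$ exactly when $\rho_s=\rho_{s+1}$. By the
\emph{height} of a column we mean its number of blocks. A column of height
$s\ge0$ has weight $\gamma_s=\alpha_{\rho_1}+\dots+\alpha_{\rho_s}$.

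\begin{defn}
A \emph{proper Young wall} $Y$ is a finite sequence of nonempty columns, with
heights weakly decreasing from right to left, in which only heights divisible by
$h$ may be repeated. The set of these walls is denoted by $\ZZ$.
\end{defn}

Thus $Y$ is determined by the numbers $m_s=m_s(Y)$ of its columns of height
$s\ge1$, and $m_s\le1$ unless $h\mid s$. Let $\ell(Y)$ be the number of columns,
let $\hst_Y=(m_h,m_{2h},\dots)$, and set
\[
\wt(Y)=\Lambda_0-\sum_{s\ge1}m_s\gamma_s,\qquad
\langle\hst_Y\rangle=\prod_{j\ge1}\prod_{k=1}^{m_{jh}}(1-t^k).
\]

An \emph{$i$-run} is a maximal set of consecutive rows of residue $i$.

\begin{Lem} \label{Lem: runs}
We have $(\alpha_i|\gamma_s)=0$ if $h\mid s$ or if
$i\notin\{\rho_s,\rho_{s+1}\}$. Every $i$-run is of one of the following kinds.
\begin{enumerate}
\item[(a)] The first row. Then $i=0$, $\sd_i=1$ and $(\alpha_i|\gamma_1)=2$.
\item[(b)] A single row $r$, where $h$ divides neither $r-1$ nor $r$. Then
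$(\alpha_i|\gamma_{r-1})=-\sd_i$ and $(\alpha_i|\gamma_r)=\sd_i$.
\item[(c)] Two rows $r,r+1$, where $h\mid r$. Then $\sd_i=1$,
$(\alpha_i|\gamma_{r-1})=-2$ and $(\alpha_i|\gamma_{r+1})=2$.
\end{enumerate}
\end{Lem}

\begin{proof}
Under \eqref{Eq: model}, the sequence $\gamma_0,\gamma_1,\dots$ becomes
periodic, with period
\[
(0,\varepsilon_1,\dots,\varepsilon_\ell,-\varepsilon_\ell,\dots,-\varepsilon_1)
\quad\text{or}\quad
(0,\varepsilon_1,\dots,\varepsilon_\ell,0,-\varepsilon_\ell,\dots,-\varepsilon_1)
\]
in the two types respectively. Pair these vectors with the image of $\alpha_i$.
\end{proof}

Write $Y\to Y'$ if $Y,Y'\in\ZZ$ and $Y'$ is obtained by adding one block to $Y$.
Suppose that the block lies in row $r$, and let $i=\rho_r$. Let
$\gamma_{\rm left}$ and $\gamma_{\rm right}$ be the total weights of the columns
strictly to its left and strictly to its right. Put
\[
\sL=\begin{cases}(\alpha_i|\Lambda_0-\gamma_{\rm left})&\text{if }r>1,\\
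0&\text{if }r=1,\end{cases}
\qquad\quad \sR=-(\alpha_i|\gamma_{\rm right}),
\]
and define
\begin{equation} \label{Eq: edge}
\qF(Y,Y')=q^{\sL}\Bigl(\frac{1-t^{m_{r-1}(Y)}}{q}\Bigr)^{\chi_{r-1}},\qquad
\qE(Y,Y')=q^{-\sR}\Bigl(\frac{1-t^{m_{r}(Y')}}{q}\Bigr)^{\chi_{r}}.
\end{equation}
A factor with exponent $0$ is read as $1$.

\begin{Rem} \label{Rem: first row}
These are the coefficients of $f_i$ and $e_i$ in \cite[Section~1.3]{OP}, where
$\sL$ and $\sR$ are written $\sd_iL_i(b;Y)$ and $\sd_iR_i(b;Y')$. The expression
for $L_i$ printed there keeps the term $\Lambda_0(h_i)$ in the first row as
well. It has to be omitted in that row. Otherwise $e_0f_0\emptyset$ would be
$q\,\emptyset$ instead of $\emptyset$, and the dimension formulas would already
fail for $\fqH(\alpha_0)=\bR$. Keeping the term would multiply the polynomial
$\qF_q(T)$ of Section~\ref{Sec: tableaux} by $q^{\ell(Y)}$, and would not affect
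$\qE_q(T)$ or $\qm_q(T)$.
\end{Rem}

\subsection{The commutation relation}
Let $\mathcal{F}$ be the $\Q(q)$-vector space with basis $\ZZ$, equipped with
the symmetric bilinear form $(Y,Y')=\delta_{Y,Y'}\langle\hst_Y\rangle$. For
$i\in I$, define
\[
f_iY=\sum\qF(Y,Y')\,Y',
\]
where the sum is over the steps $Y\to Y'$ that add a block of residue $i$.

We split $f_i$ according to rows. For $s\ge1$, let $A_s^*$ insert a column of
height $s$, giving $0$ if the result is not proper. Let $A_s$ delete a column of
height $s$ from $Y$ and multiply by $(1-t^{m_s(Y)})^{\chi_s}$, giving $0$ if
there is no such column. Put $A_0=A_0^*=1$. Then $A_s$ and $A_s^*$ are adjoint,
and operators with different indices commute. For $s\ge1$, the products act on
$Y$ by the scalars
\begin{equation} \label{Eq: number}
(A_s^*A_s,\ A_sA_s^*)=
\begin{cases}(m_s,\ 1-m_s)&\text{if }h\nmid s,\\
(1-t^{m_s},\ 1-t^{m_s+1})&\text{if }h\mid s.\end{cases}
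\end{equation}
Let $\mu_{-1}(Y)=0$ and $\mu_s(Y)=\Lambda_0-\sum_{j=1}^{s}m_j\gamma_j$ for
$s\ge0$. For $r\ge1$, define
\begin{align*}
u_rY&=q^{(\alpha_{\rho_r}|\mu_{r-2}(Y))-\chi_{r-1}}A_r^*A_{r-1}Y,\\
u_r^*Y&=q^{(\alpha_{\rho_r}|\mu_{r-2}(Y))-\chi_{r-1}}A_{r-1}^*A_rY.
\end{align*}
These two operators are adjoint, since neither changes $\mu_{r-2}$.

Adding a block in row $r$ replaces a column of height $r-1$ by one of height
$r$. To the left of the block lie all columns of height at most $r-2$, and
possibly some of height $r-1$. The latter occur only when $h\mid r-1$, so by
Lemma~\ref{Lem: runs} they do not contribute to $\sL$. Therefore
$\sL=(\alpha_{\rho_r}|\mu_{r-2}(Y))$, which is also true for $r=1$. It follows
that
\[
f_i=\sum_{\rho_r=i}u_r,\qquad\text{with adjoint}\qquad
f_i^*=\sum_{\rho_r=i}u_r^*.
\]
Only finitely many terms are nonzero on a given wall.

\begin{Prop} \label{Prop: commutation}
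For $i,j\in I$ and $Y\in\ZZ$,
\[
\bigl(f_i^*f_j-q^{-(\alpha_i|\alpha_j)}f_jf_i^*\bigr)Y
=\delta_{ij}\,\frac{1-q^{2(\alpha_i|\wt(Y))}}{1-q_i^2}\,Y .
\]
\end{Prop}

\begin{proof}
\emph{Different rows.} We claim that
$u_r^*u_s=q^{-(\alpha_{\rho_r}|\alpha_{\rho_s})}u_su_r^*$ for $r\ne s$. Taking
adjoints, we may assume $s<r$. The operators $A_{r-1}^*A_r$ and $A_s^*A_{s-1}$
commute, and $u_r^*$ does not change $\mu_{s-2}$. So we need only see how $u_s$
changes $\mu_{r-2}$. If $s\le r-2$, it adds
$\gamma_{s-1}-\gamma_s=-\alpha_{\rho_s}$, as required. If $s=r-1$, it adds
$\gamma_{s-1}=-\alpha_{\rho_s}+\gamma_s$. In this case both sides of the claim
contain $(A_s^*)^2$, so they vanish unless $h\mid s$; and if $h\mid s$, then
$(\alpha_{\rho_r}|\gamma_s)=0$. This proves the claim, and with it the
proposition for $i\neq j$.

\smallskip
\emph{Equal rows.} For $i=j$, what remains is the sum of the operators
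$\Delta_r=u_r^*u_r-q_i^{-2}u_ru_r^*$ over the rows of residue $i$. Put
$p_s=q^{2(\alpha_i|\mu_s(Y))}$. Then $\Delta_r$ acts on $Y$ as
\[
p_{r-2}\,q^{-2\chi_{r-1}}
\bigl(A_{r-1}^*A_{r-1}\cdot A_rA_r^*-q_i^{-2}A_{r-1}A_{r-1}^*\cdot A_r^*A_r\bigr),
\]
which is a scalar given by \eqref{Eq: number}. We show that each $i$-run
$r,\dots,r'$ satisfies
\begin{equation} \label{Eq: run}
(1-q_i^2)(\Delta_r+\dots+\Delta_{r'})=p_{r-2}-p_{r'} .
\end{equation}
Write $a=m_{r-1}$ (if $r>1$) and $b=m_{r'}$. Both belong to $\{0,1\}$. We follow
the cases of Lemma~\ref{Lem: runs}.

(a) Here $p_{-1}=1$, $p_1=q^{2-4b}$ and $\Delta_1=1-b-q^{-2}b$. So
\eqref{Eq: run} holds for $b=0,1$.

(b) Here $p_r=p_{r-2}\,q_i^{2(a-b)}$ and
$\Delta_r=p_{r-2}\bigl(a(1-b)-q_i^{-2}(1-a)b\bigr)$. Both sides of
\eqref{Eq: run} vanish if $a=b$, and both equal
$p_{r-2}(1-q_i^{\pm2})$ if $a-b=\pm1$.

(c) Here $q_i^2=-t$, $p_{r-1}=p_{r-2}\,t^{2a}$ and
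$p_{r+1}=p_{r-2}\,t^{2(a-b)}$. With $m=m_r$,
\begin{align*}
\Delta_r/p_{r-2}&=a(1-t^{m+1})+t^{-1}(1-a)(1-t^m)=t^{a-1}-t^{m+2a-1},\\
\Delta_{r+1}/p_{r-2}&=-t^{2a-1}\bigl((1-t^m)(1-b)+t^{-1}(1-t^{m+1})b\bigr)
=t^{m+2a-1}-t^{2a-b-1}.
\end{align*}
The terms involving $m$ cancel. So \eqref{Eq: run} says that
$(1+t)\,t^{a-1}(1-t^{a-b})=1-t^{2(a-b)}$, which is true for $a,b\in\{0,1\}$.

Finally, the intervals $[r-1,r']$ belonging to the $i$-runs are disjoint. For
$s\ge0$ outside them we have $p_s=p_{s-1}$: if $s\ge1$ this is
Lemma~\ref{Lem: runs}, and if $s=0$ it holds because then $i\neq0$. Hence the
sum of \eqref{Eq: run} over all $i$-runs telescopes to
\[
\sum_{s\ge0}(p_{s-1}-p_s)=1-q^{2(\alpha_i|\wt(Y))}. \qedhere
\]
\end{proof}

\section{Quiver Hecke algebras} \label{Sec: KLR}

In this section the Cartan datum may be any symmetrizable one with finite index
set, and $\Lambda$ is any dominant integral weight. Fix a field $\bR$ and
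polynomials $\mathcal{Q}_{i,j}(u,v)=\mathcal{Q}_{j,i}(v,u)$ over $\bR$, with
$\mathcal{Q}_{i,i}=0$. For $i\neq j$, we require that $\mathcal{Q}_{i,j}$ be
homogeneous of degree $-2(\alpha_i|\alpha_j)$ when $\deg u=2\sd_i$ and
$\deg v=2\sd_j$, and that its coefficient of $u^{-a_{ij}}$ be nonzero.

\begin{defn}
The \emph{quiver Hecke algebra} $R(n)$ is generated by orthogonal idempotents
$e(\nu)$ $(\nu\in I^n)$ with sum $1$, elements $x_1,\dots,x_n$ that commute with
each other and with the $e(\nu)$, and elements $\tau_1,\dots,\tau_{n-1}$. The
further relations are
\begin{gather*}
\tau_ke(\nu)=e(s_k\nu)\tau_k,\qquad
\tau_k\tau_l=\tau_l\tau_k\ \ (|k-l|>1),\qquad
\tau_kx_l=x_l\tau_k\ \ (l\ne k,k+1),\\
(x_{k+1}\tau_k-\tau_kx_k)e(\nu)=(\tau_kx_{k+1}-x_k\tau_k)e(\nu)
=\delta_{\nu_k,\nu_{k+1}}e(\nu),\\
\tau_k^2e(\nu)=\mathcal{Q}_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})e(\nu),\\
(\tau_{k+1}\tau_k\tau_{k+1}-\tau_k\tau_{k+1}\tau_k)e(\nu)
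=\delta_{\nu_k,\nu_{k+2}}
\frac{\mathcal{Q}_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})
-\mathcal{Q}_{\nu_k,\nu_{k+1}}(x_{k+2},x_{k+1})}{x_k-x_{k+2}}e(\nu),
\end{gather*}
where $s_k$ interchanges $\nu_k$ and $\nu_{k+1}$. The elements $e(\nu)$,
$x_ke(\nu)$ and $\tau_ke(\nu)$ have degrees $0$, $2\sd_{\nu_k}$ and
$-(\alpha_{\nu_k}|\alpha_{\nu_{k+1}})$. For $n\ge1$, the \emph{cyclotomic
quotient} $R^\Lambda(n)$ is the quotient by the two-sided ideal generated by
\[
\sa=\sum_{\nu\in I^n}x_1^{\langle h_{\nu_1},\Lambda\rangle}e(\nu).
\]
We set $R^\Lambda(0)=R(0)=\bR$.
\end{defn}

For $\beta\in\rlQ^+$ of height $n$, let $I^\beta$ consist of the $\nu\in I^n$
with $\alpha_{\nu_1}+\dots+\alpha_{\nu_n}=\beta$, and let
$R^\Lambda(\beta)=\bigoplus_{\nu,\nu'\in I^\beta}e(\nu)R^\Lambda(n)e(\nu')$. For
a graded vector space $M$, write $\dim_qM=\sum_kq^k\dim M_k$. The following
basis theorem is the one result that we quote.

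\begin{Thm}[{\cite[Thm.~2.5, Prop.~2.16]{KL09}, \cite[Thm.~3.7]{R08}; see also
\cite[Section~3]{KK11}}] \label{Thm: basis}
Choose a reduced expression for each $w\in\mathfrak{S}_n$, and let $\tau_w$ be
the corresponding product of the $\tau_k$. The elements
$\tau_wx_1^{c_1}\cdots x_n^{c_n}e(\nu)$, with $c_k\ge0$, form a basis of $R(n)$.

In particular, $R(k,l):=R(k)\otimes R(l)$ is a subalgebra of $R(k+l)$. As a
right module, $R(n+1)$ is free over $R(n,1)$ with basis $\tau_k\cdots\tau_n$,
and free over $R(1,n)$ with basis $\tau_{k-1}\cdots\tau_1$, where
$1\le k\le n+1$.
\end{Thm}

The next lemma is well known (see \cite[Section~4]{KK11}). We include a proof to
show that it is elementary.

\begin{Lem} \label{Lem: finite}
The algebra $R^\Lambda(n)$ is finite-dimensional.
\end{Lem}

\begin{proof}
It suffices to show that every $x_k$ is nilpotent in $R^\Lambda(n)$. This is
clear for $x_1$. Suppose that $x_k^N=0$ with $N\ge1$, and let
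$H=\sum_{c=0}^{N-1}x_k^cx_{k+1}^{N-1-c}$. Moving $N$th powers past $\tau_k$
gives
\[
x_{k+1}^N\tau_ke(\nu)=\tau_kx_{k+1}^Ne(\nu)=\delta_{\nu_k,\nu_{k+1}}He(\nu).
\]
Evaluating $x_{k+1}^N\tau_k^2x_{k+1}^Ne(\nu)$ in two ways, we obtain
\[
\bigl(x_{k+1}^{2N}\mathcal{Q}_{\nu_k,\nu_{k+1}}(x_k,x_{k+1})
-\delta_{\nu_k,\nu_{k+1}}H^2\bigr)e(\nu)=0 .
\]
Modulo $x_k$, the polynomial in parentheses is a nonzero scalar times a power of
$x_{k+1}$. Since $x_k$ is nilpotent and commutes with $x_{k+1}$, the element
$x_{k+1}e(\nu)$ is nilpotent for every $\nu$.
\end{proof}

For a sequence $\nu$, let $\nu\setminus k$ be the result of deleting its $k$th
entry. Put $\beta_{<k}=\sum_{l<k}\alpha_{\nu_l}$,
$\beta_{>k}=\sum_{l>k}\alpha_{\nu_l}$, and, with $i=\nu_k$,
\[
c^\Lambda_k(\nu)=q^{-(\alpha_i|\beta_{>k})}\,
\frac{1-q^{2(\alpha_i|\Lambda-\beta_{<k})}}{1-q_i^2}.
\]
For $\nu,\nu'\in I^n$, abbreviate
$D^\Lambda(\nu,\nu')=\dim_qe(\nu)R^\Lambda(n)e(\nu')$. The recursion below
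appears, in an equivalent form, in the proof of \cite[Thm.~1.1]{HS}, where it is
derived from the categorification theorem.

\begin{Prop} \label{Prop: recursion}
For $i\in I$, $\nu\in I^{\beta+\alpha_i}$ and $\nu'\in I^\beta$,
\begin{equation} \label{Eq: recursion}
D^\Lambda\bigl(\nu,(\nu',i)\bigr)
=\sum_{k:\ \nu_k=i}c^\Lambda_k(\nu)\,D^\Lambda(\nu\setminus k,\nu').
\end{equation}
\end{Prop}

\begin{proof}
Let $n$ be the height of $\beta$, and let $B=R^\Lambda(n)[z]$ with
$\deg z=2\sd_i$. The quotient map $R(n)\to R^\Lambda(n)$ and the map
$R(1)\to\bR[z]$ given by $x_1\mapsto z$, $e(j)\mapsto\delta_{ij}$ define
surjections $\pi_0\colon R(n,1)\to B$ and $\pi_1\colon R(1,n)\to B$. Following
\cite{KK11}, form the $(R(n+1),B)$-bimodules
\[
K_0=R(n+1)\otimes_{R(n,1)}B,\qquad K_1=R(n+1)\otimes_{R(1,n)}B .
\]
By Theorem~\ref{Thm: basis},
\begin{equation} \label{Eq: free}
K_0=\bigoplus_{k=1}^{n+1}\tau_k\cdots\tau_n\otimes B,\qquad
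K_1=\bigoplus_{k=1}^{n+1}\tau_{k-1}\cdots\tau_1\otimes B,
\end{equation}
and each summand is a copy of $B$.

\smallskip
\emph{The map $P$.} In $K_0$ we have
\begin{equation} \label{Eq: vanish}
\sa y\otimes1=0\qquad\text{for } y\in R(l,n+1-l),\ \ 1\le l\le n.
\end{equation}
Indeed, let $y=y'y''$ with $y'$ and $y''$ in the first and second tensor
factors. Then $\sa y=y''\sa y'$, and $\sa y'\in\ker\pi_0$.

Put $\omega=\sa\tau_1\cdots\tau_n\otimes1\in K_0$. The generators
$e(j,\eta)$, $x_1$, $x_{k+1}$, $\tau_{k+1}$ of $R(1,n)$, where $j\in I$,
$\eta\in I^n$ and $k\ge1$, commute with $\sa$. Moving them to the right past
$\tau_1\cdots\tau_n$ turns them into $e(\eta,j)$, $x_{n+1}$, $x_k$, $\tau_k$
respectively, up to correction terms. Each correction term is a product of
generators from which some $\tau_l$ with $1\le l\le n$ is missing, so it is
killed by \eqref{Eq: vanish}. Hence $y\omega=\omega\pi_1(y)$ for all
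$y\in R(1,n)$, and there is a bimodule map
\[
P\colon K_1\longrightarrow K_0,\qquad g\otimes b\longmapsto g\omega b .
\]

\emph{Its cokernel.} By \eqref{Eq: vanish} with $l=1$, the element $\sa$ kills
the summands of $K_0$ in \eqref{Eq: free} with $k\ge2$. Thus
$\sa K_0=\omega B$, and the image of $P$ is $R(n+1)\sa K_0$. Let
$e_i'=\sum_{\eta\in I^n}e(\eta,i)$, a central idempotent of $R(n,1)$. The ideal
$\ker\pi_0$ is generated by $1-e_i'$ and, if $n\ge1$, by $\sa$. Therefore
\[
\operatorname{Coker}P=R^\Lambda(n+1)\otimes_{R(n,1)}B\cong R^\Lambda(n+1)e_i'.
\]

\emph{Its kernel.} By \eqref{Eq: free} and Lemma~\ref{Lem: finite}, both $K_1$
and $K_0$ are free $\bR[z]$-modules of the finite rank
$(n+1)\dim R^\Lambda(n)$. The cokernel of the $\bR[z]$-linear map $P$ is
finite-dimensional, again by Lemma~\ref{Lem: finite}. So $P$ becomes surjective
over the field $\bR(z)$, hence bijective over $\bR(z)$. Thus $P$ is injective.

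\smallskip
\emph{Graded dimensions.} We now have an exact sequence
\[
0\longrightarrow e(\nu)K_1e(\nu')\overset{P}{\longrightarrow}e(\nu)K_0e(\nu')
\longrightarrow e(\nu)R^\Lambda(n+1)e(\nu',i)\longrightarrow0,
\]
in which $P$ has degree $2(\alpha_i|\Lambda)-(\alpha_i|\beta)$. Only the
summands of \eqref{Eq: free} with $\nu_k=i$ contribute to the first two terms.
Each contributes a copy of $e(\nu\setminus k)Be(\nu')$, whose graded dimension
is $D^\Lambda(\nu\setminus k,\nu')/(1-q_i^2)$. The copy is shifted in degree by
$-(\alpha_i|\beta_{>k})$ in $K_0$, and by $-(\alpha_i|\beta_{<k})$ in $K_1$.
Since $\beta=\beta_{<k}+\beta_{>k}$, we have
\[
\frac{q^{-(\alpha_i|\beta_{>k})}
-q^{2(\alpha_i|\Lambda)-(\alpha_i|\beta)-(\alpha_i|\beta_{<k})}}{1-q_i^2}
=c_k^\Lambda(\nu),
\]
and \eqref{Eq: recursion} follows.
\end{proof}

\section{Standard tableaux and their Laurent polynomials} \label{Sec: tableaux}

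We return to types $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$. The definitions in
this section are those of \cite{OP}.

\begin{defn}
A \emph{standard tableau} of shape $Y\in\ZZ$ is a chain
\[
T=(\emptyset=Y^{(0)}\to Y^{(1)}\to\dots\to Y^{(n)}=Y).
\]
Let $\ST(Y)$ be the set of these chains. Let $\ST(Y,\nu)$ consist of those whose
$k$th block has residue $\nu_k$ for every $k$. The \emph{canonical tableau}
$T^Y$ builds the columns of $Y$ one after another, starting from the right. Set
\[
\qF_q(T)=\prod_{k=1}^n\qF(Y^{(k-1)},Y^{(k)}),\qquad
\qE_q(T)=\prod_{k=1}^n\qE(Y^{(k-1)},Y^{(k)}),
\]
\[
\qm_q(T)=\qF_q(T)/\qF_q(T^Y),\qquad \qm_q(Y)=\sum_{T\in\ST(Y)}\qm_q(T).
\]
\end{defn}

Let $c_-(Y)$ and $c_+(Y)$ count the blocks of $Y$ in rows $r$ with
$\chi_{r-1}=1$ and with $\chi_r=1$, respectively. By \eqref{Eq: edge},
$\qF_q(T)$ is a power of $q$ times $c_-(Y)$ factors of the form $1-t^m$ with
$m\ge1$. For $T=T^Y$ every $m$ equals $1$, because the columns already completed
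are taller than the one being built. Hence $\qm_q(T)$ and $\qm_q(Y)$ are Laurent
polynomials.

For $\beta\in\rlQ^+$, put
$\df(\Lambda_0,\beta)=(\Lambda_0|\beta)-\frac12(\beta|\beta)$, and write
$\df(Y)=\df(\Lambda_0,\Lambda_0-\wt(Y))$. The following is
\cite[Cor.~4.5]{OP}, with a direct proof.

\begin{Prop} \label{Prop: EF}
Every $T\in\ST(Y)$ satisfies
$q^{\df(Y)}\qE_q(T)=\langle\hst_Y\rangle\,\qF_q(T)$.
\end{Prop}

\begin{proof}
Consider a step $X\to X'$ of $T$ that adds a block in row $r$, and let
$i=\rho_r$. The definitions give
\begin{align*}
\df(X')-\df(X)&=(\alpha_i|\wt(X))-\sd_i,\\
\sL+\sR&=(\alpha_i|\wt(X))+(\alpha_i|\gamma_{r-1})-\delta_{r,1}.
\end{align*}
In each case of Lemma~\ref{Lem: runs}, we have
$(\alpha_i|\gamma_{r-1})-\delta_{r,1}=-\sd_i+\chi_{r-1}-\chi_r$. Therefore
\[
\frac{\qE(X,X')}{\qF(X,X')}
=q^{-\sL-\sR+\chi_{r-1}-\chi_r}\,
\frac{(1-t^{m_r(X')})^{\chi_r}}{(1-t^{m_{r-1}(X)})^{\chi_{r-1}}}
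=q^{\df(X)-\df(X')}\,\frac{\langle\hst_{X'}\rangle}{\langle\hst_X\rangle}.
\]
Multiply these identities over the steps of $T$.
\end{proof}

\section{Graded dimension formulas}

\subsection{The formulas of Oh and Park}
We can now prove \cite[Thm.~5.3]{OP}, over an arbitrary field and for any choice
of the polynomials $\mathcal{Q}_{i,j}$.

\begin{Thm} \label{Thm: main}
Let $\beta\in\rlQ^+$ and $\nu,\nu'\in I^\beta$. Then
\begin{align*}
\dim_qe(\nu)\fqH(\beta)e(\nu')
&=q^{\df(\Lambda_0,\beta)}\sum_{Y\in\ZZ}\
\sum_{\substack{T\in\ST(Y,\nu)\\T'\in\ST(Y,\nu')}}\qE_q(T)\,\qF_q(T')\\
&=\sum_{Y\in\ZZ}\langle\hst_Y\rangle\,\qF_q(T^Y)^2
\sum_{\substack{T\in\ST(Y,\nu)\\T'\in\ST(Y,\nu')}}\qm_q(T)\,\qm_q(T'),
\end{align*}
and
\[
\dim_q\fqH(\beta)=\sum_{\substack{Y\in\ZZ\\ \wt(Y)=\Lambda_0-\beta}}
\langle\hst_Y\rangle\,\qF_q(T^Y)^2\,\qm_q(Y)^2 .
\]
\end{Thm}

\begin{proof}
For $\nu\in I^n$, let
\[
v_\nu=f_{\nu_n}\cdots f_{\nu_1}\emptyset
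=\sum_{Y\in\ZZ}\ \sum_{T\in\ST(Y,\nu)}\qF_q(T)\,Y .
\]
Use Proposition~\ref{Prop: commutation} to move $f_i^*$ to the right through
this product. Since $f_i^*\emptyset=0$, we get
\[
f_i^*v_\nu=\sum_{k:\ \nu_k=i}c_k^{\Lambda_0}(\nu)\,v_{\nu\setminus k}.
\]
Now $(v_\nu,v_{(\nu',i)})=(f_i^*v_\nu,v_{\nu'})$, so the pairings
$(v_\nu,v_{\nu'})$ satisfy the recursion \eqref{Eq: recursion} with
$\Lambda=\Lambda_0$. For empty sequences, the pairing and the graded dimension
both equal $1$. By induction on the height of $\beta$,
\[
\dim_qe(\nu)\fqH(\beta)e(\nu')=(v_\nu,v_{\nu'})
=\sum_{Y\in\ZZ}\langle\hst_Y\rangle
\sum_{\substack{T\in\ST(Y,\nu)\\T'\in\ST(Y,\nu')}}\qF_q(T)\,\qF_q(T').
\]
Only walls of weight $\Lambda_0-\beta$ contribute. Proposition~\ref{Prop: EF}
turns this into the first formula, and the definition of $\qm_q$ turns it into
the second. Summing over $\nu,\nu'\in I^\beta$ gives the third.
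\end{proof}

For example, in type $A_4^{(2)}$ there are two tableaux with residue sequence
$\nu=(0,1,2,1,0)$. One has a single column of height $5$, with $\qF_q=q$ and
$\langle\hst_Y\rangle=1+q^2$. The other has columns of heights $4$ and $1$, with
$\qF_q=\langle\hst_Y\rangle=1$. So
$\dim_qe(\nu)\fqH(5)e(\nu)=1+q^2+q^4$.

\subsection{Specialization at $q=1$}
Let $\ST_\infty(Y)$ be the set of $T\in\ST(Y)$ in which no wall has two columns
of the same height. These are the standard shifted tableaux of shape $Y$, and
there are none if $Y$ itself has a repeated height. Put
$\ST_\infty(Y,\nu)=\ST_\infty(Y)\cap\ST(Y,\nu)$. Let $c(Y)=c_-(Y)+c_+(Y)$, which
is the number of blocks whose residue $i$ has $\sd_i=1$, minus $\ell(Y)$. As in
\cite[Section~5.2]{OP}, we recover the formulas of Ariki and Park
\cite{AP12,AP13}.

\begin{Cor}
For $\beta\in\rlQ^+$ and $\nu,\nu'\in I^\beta$,
\begin{align*}
\dim e(\nu)\fqH(\beta)e(\nu')
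&=\sum_{Y\in\ZZ}2^{c(Y)}\,|\ST_\infty(Y,\nu)|\,|\ST_\infty(Y,\nu')|,\\
\dim\fqH(\beta)
&=\sum_{Y\in\ZZ,\ \wt(Y)=\Lambda_0-\beta}2^{c(Y)}\,|\ST_\infty(Y)|^2 .
\end{align*}
\end{Cor}

\begin{proof}
Put $q=1$, so that $t=-1$. If $T\notin\ST_\infty(Y)$, the first step of $T$ that
creates a repeated height contributes the factor $1-t^2=0$ to $\qE_q(T)$.
Proposition~\ref{Prop: EF} gives $\qE_q(T)\qF_q(T')=\qE_q(T')\qF_q(T)$, so this
product vanishes unless both $T$ and $T'$ lie in $\ST_\infty(Y)$. In that case
it equals $2^{c_+(Y)}2^{c_-(Y)}$. Now apply the first formula of
Theorem~\ref{Thm: main}, and sum over $\nu,\nu'$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AP12}
S.~Ariki and E.~Park, \emph{Representation type of finite quiver Hecke algebras
of type $A^{(2)}_{2\ell}$}, J. Algebra \textbf{397} (2014), 457--488.

\bibitem{AP13}
S.~Ariki and E.~Park, \emph{Representation type of finite quiver Hecke algebras
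of type $D^{(2)}_{\ell+1}$}, Trans. Amer. Math. Soc. \textbf{368} (2016),
3211--3242.

\bibitem{BW88}
A.~Bj\"orner and M.~Wachs, \emph{Generalized quotients in Coxeter groups},
Trans. Amer. Math. Soc. \textbf{308} (1988), 1--37.

\bibitem{BK09}
J.~Brundan and A.~Kleshchev, \emph{Graded decomposition numbers for cyclotomic
Hecke algebras}, Adv. Math. \textbf{222} (2009), 1883--1942.

\bibitem{Fom94}
S.~Fomin, \emph{Duality of graded graphs}, J. Algebraic Combin. \textbf{3}
(1994), 357--404.

\bibitem{Hay90}
T.~Hayashi, \emph{$q$-analogues of Clifford and Weyl algebras: spinor and
oscillator representations of quantum enveloping algebras}, Comm. Math. Phys.
\textbf{127} (1990), 129--144.

\bibitem{HS}
J.~Hu and L.~Shi, \emph{Graded dimensions and monomial bases for the cyclotomic
quiver Hecke algebras}, arXiv:2108.05508.

\bibitem{Kang03}
S.-J.~Kang, \emph{Crystal bases for quantum affine algebras and combinatorics of
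Young walls}, Proc. London Math. Soc. (3) \textbf{86} (2003), 29--69.

\bibitem{KK11}
S.-J.~Kang and M.~Kashiwara, \emph{Categorification of highest weight modules
via Khovanov--Lauda--Rouquier algebras}, Invent. Math. \textbf{190} (2012),
699--742.

\bibitem{KangKwon08}
S.-J.~Kang and J.-H.~Kwon, \emph{Fock space representations of quantum affine
algebras and generalized Lascoux--Leclerc--Thibon algorithm}, J. Korean Math.
Soc. \textbf{45} (2008), 1135--1202.

\bibitem{KMPY96}
M.~Kashiwara, T.~Miwa, J.-U.~H.~Petersen and C.~M.~Yung, \emph{Perfect crystals
and $q$-deformed Fock spaces}, Selecta Math. (N.S.) \textbf{2} (1996), 415--499.

\bibitem{KL09}
M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of
quantum groups I}, Represent. Theory \textbf{13} (2009), 309--347.

\bibitem{KL11}
M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of
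quantum groups II}, Trans. Amer. Math. Soc. \textbf{363} (2011), 2685--2700.

\bibitem{KLi}
A.~Kleshchev and M.~Livesey, \emph{RoCK blocks for double covers of symmetric
groups and quiver Hecke superalgebras}, arXiv:2201.06870.

\bibitem{Lam}
T.~Lam, \emph{Quantized dual graded graphs}, arXiv:0808.0345.

\bibitem{LT97}
B.~Leclerc and J.-Y.~Thibon, \emph{$q$-deformed Fock spaces and modular
representations of spin symmetric groups}, J. Phys. A \textbf{30} (1997),
6163--6176.

\bibitem{OP}
S.-j.~Oh and E.~Park, \emph{Young walls and graded dimension formulas for finite
quiver Hecke algebras of type $A^{(2)}_{2\ell}$ and $D^{(2)}_{\ell+1}$},
J. Algebraic Combin. \textbf{40} (2014), 1077--1102; arXiv:1308.0782.

\bibitem{R08}
R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

\bibitem{Sta88}
R.~P.~Stanley, \emph{Differential posets}, J. Amer. Math. Soc. \textbf{1}
(1988), 919--961.

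\end{thebibliography}

\end{document}
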